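\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\Z{{\mathcal Z}}
\def\C{{\mathcal C}}
\def\A{{\mathcal A}}
\def\G{{\mathcal G}}
\def\CC{{\mathbf C}}
\def\PP{{\mathbf P}}
\def\Hom{\operatorname{Hom}}
\def\Pic{\operatorname{Pic}}
\def\ch{\operatorname{ch}}
\def\length{\operatorname{length}}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title{On testing $k$th-order embeddings at a single point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a big and nef line bundle on a $K3$, Enriques, abelian or
bielliptic surface is $k$-very ample as soon as it separates the schemes of
length $k+1$ supported at one point. On $K3$ surfaces we prove the same in
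every corank: if some scheme of length $d$ fails by $r$ to impose independent
conditions, then so does one supported at a single point, and so does a
reduced one. For spanned line bundles on $K3$ surfaces we characterize this
failure, and its birational version, by inequalities involving one divisor.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a line bundle on a smooth complex projective surface $S$. The
\emph{defect} $\delta(Z)$ of a finite subscheme $Z\subset S$ is the dimension
of the cokernel of $H^0(L)\to H^0(L\otimes\O_Z)$. Thus $L$ is
\emph{$k$-very ample} if all schemes of length $k+1$ have defect zero, and
\emph{$k$-spanned} if the curvilinear ones do. For very ample $L$, a scheme
of length $d$ and defect $r$ spans a $d$-secant $(d-r-1)$-plane. We call $Z$
\emph{punctual} if its support is one point.

Numerical criteria for these properties go back to \cite{BFS} and \cite{BS}.
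In Kodaira dimension zero, Terakawa \cite{Te} found exact conditions when
$L^2>4k+4$. Knutsen \cite{Kn} settled all degrees on $K3$ and Enriques
surfaces, and showed that curvilinear schemes suffice to test $k$-very
ampleness there. Schemes of higher defect on a $K3$ surface were studied by
Markman \cite{Ma} and Leyenson \cite{Le} under hypotheses such as
$\Pic S=\mathbf ZL$. For recent work on the related problem for linear series
on smooth curves in $|L|$, see \cite{AHK} and \cite{Sh}.

Our main point is that on these surfaces any failure is already visible in
the infinitesimal neighbourhood of one point.

\begin{thm}\label{main1}
Let $L$ be a big and nef line bundle on a minimal surface of Kodaira
dimension zero, and let $k\ge0$. Then the following are equivalent:
\begin{itemize}
\item[a)] $L$ is $k$-very ample,
\item[b)] every punctual scheme of length $k+1$ has defect zero.
\end{itemize}
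In particular, $L$ is $k$-very ample if it generates $k$-jets at each point.
\end{thm}

On a $K3$ surface we can treat all defects. Put $g=\frac12L^2+1$ and
$\rho=g-(r+1)(g-d+r)$, and consider the following conditions on a divisor $D$:
\[
D>0,\quad D^2\ge-2,\quad 2L.D\le L^2,\quad
L.D-\frac{D^2}2+r-\fl{\frac{D^2+2}{2r}}\le d. \tag{$*$}
\]

\begin{thm}\label{main2}
Let $L$ be a big and nef line bundle on a $K3$ surface, and let $d,r\ge1$.
Then the following are equivalent:
\begin{itemize}
\item[a)] every scheme of length $d$ has defect $<r$,
\item[b)] every punctual scheme of length $d$ has defect $<r$,
\item[c)] every set of $d$ distinct points has defect $<r$.
\end{itemize}
If $L$ is not spanned, they hold exactly when $d<r$. If $L$ is spanned, they
are equivalent to
\begin{itemize}
\item[d)] $\rho<0$ and no divisor satisfies $(*)$,
\item[e)] $\rho<0$ and no smooth curve satisfies $(*)$.
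\end{itemize}
\end{thm}

For $r=1$ and $d=k+1$, the inequality $\rho<0$ reads $L^2\ge4k$ and the last
inequality of $(*)$ reads $L.D\le D^2+k+1$, as in \cite[Thm.~1.1]{Kn}. For
$(r,d)=(g-1,2g-2)$, where $\rho=0$, the failure of b) is essentially the
existence of the flex points studied by Alexeev and Engel \cite{AE}. The hard
case of the theorem is $\rho<0$, where punctual schemes of defect $r$ exist
only for special pairs $(S,L)$.

The birational criterion \cite[Thm.~1.3]{Kn} also extends, and its exceptional
case does not occur in higher defect.

\begin{thm}\label{main3}
Let $L$ be a spanned and big line bundle on a $K3$ surface, and let $d\ge1$,
$r\ge2$. Then the following are equivalent:
\begin{itemize}
\item[a)] in some non-empty Zariski-open set, all schemes of length $d$ have
defect $<r$,
\item[b)] the same holds for reduced schemes,
\item[c)] $\rho<0$ and no divisor with $D^2\ge0$ satisfies $(*)$.
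\end{itemize}
\end{thm}

Section \ref{prel} contains preliminaries. Sections \ref{num} and
\ref{smooth} prove Theorem \ref{main3} and all of Theorem \ref{main2} except
b). Punctual schemes are found by a Chern class computation in Section
\ref{exp} when $\rho\ge0$, and in Section \ref{core} when $\rho<0$. There we
make as many points collide as possible, in the spirit of Gaffney and
Lazarsfeld \cite{GL}. No connectedness theorem is at hand, and we use Mukai's
symplectic form instead. Section \ref{other} completes the proof of Theorem
\ref{main1}.

\begin{rem}
Theorem \ref{main1} is false for arbitrary surfaces. If $p\ne q$ are points of
a non-hyperelliptic curve $C$ of genus $\ge3$, then
$\omega_C(p+q)\boxtimes\O(1)$ defines a non-injective immersion of
$C\times\PP^1$. The equivalence of a) and b) in Theorem \ref{main2} is false
for Enriques surfaces. Indeed, a triple point of a general Enriques sextic
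gives three points of defect $2$, while no fibre of the normalization map
contains a punctual scheme of length $3$. We do not know whether the punctual
schemes in Theorems \ref{main1} and \ref{main2} can always be taken
curvilinear.
\end{rem}

\section{Conventions and Preliminary Results}\label{prel}

Until Section \ref{other}, and except in Section \ref{exp}, $S$ is a $K3$
surface. Smooth curves are irreducible, and $P$ always denotes a smooth
elliptic curve. We write $D>0$ if $D$ is effective and non-zero, and
$g(D)=\frac12D^2+1$. For $D>0$ we have $\dim|D|=g(D)+h^1(D)$.

We use the following facts from \cite{SD}. The moving part $M$ of a complete
linear system is base point free. If $M\ne0$, then either $M\sim kP$ and
$\dim|M|=k$, or $M^2>0$, $h^1(M)=0$ and $|M|$ contains a smooth curve. A nef
divisor is base point free unless it is $kP+\Gamma$, with $k\ge2$ and $\Gamma$
a fixed smooth rational curve such that $P.\Gamma=1$. Effective big and nef
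divisors are $1$-connected.

A base point free divisor cannot have degree $1$ on a smooth curve of positive
genus. In particular $L.P\ge2$ if $L$ is spanned and big. For effective $A,B$,
\begin{equation}\label{add}
\dim|A+B|\ge\dim|A|+\dim|B|.
\end{equation}
This inequality is strict if the moving parts are non-zero and are not
multiples of the same $P$. Indeed, write them as $kC$ and $k'C'$ with $C,C'$
smooth curves, where $k=1$ unless $C$ is elliptic, and likewise for $k'$. Then
$C.C'\ge2$ and $\dim|kC|=g(kC)+k-1$, while
$g(kC+k'C')\ge g(kC)+g(k'C')+2kk'-1$.

The next lemma is a case of one in \cite[\S3]{Sh}. The one after it iterates
Lazarsfeld's argument \cite{La}, as is also done in \cite{Sh}.

\begin{lemma}\label{absorb}
Let $A+B+\Delta$ be big and nef, with $A,B>0$ and $\Delta\ge0$. Then it equals
$A'+B'$ for some $A',B'>0$ with $g(A')\ge g(A)$ and $g(B')\ge g(B)$.
\end{lemma}

\begin{proof}
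If $\Delta>0$, then by $1$-connectedness some component $\Gamma$ of $\Delta$
has, say, $A.\Gamma>0$. Then $g(A+\Gamma)\ge g(A)$. Move $\Gamma$ into $A$ and
repeat.
\end{proof}

The Mukai vector of a sheaf $E$ of rank $a$ is $v(E)=(a,c_1(E),\chi(E)-a)$.

\begin{lemma}\label{filt}
Let $E$ be torsion free and generically spanned, with $\Hom(E,\O_S)=0$. Then
$c_1(Q)>0$ for every torsion free quotient $Q\ne0$ of $E$. Moreover $E$ has a
filtration with simple torsion free factors $E_i$, each containing a quotient
$Q_i$ of $E$ of the same rank. If $v(E_i)=(a_i,D_i,s_i)$, then $D_i>0$ and
$a_is_i\le g(D_i)$.
\end{lemma}

\begin{proof}
There is a generically bijective map $\O_S^a\to Q^{\vee\vee}$. It is not
bijective, because $\Hom(E,\O_S)=0$. Hence $c_1(Q)>0$.

Suppose that a torsion free sheaf $G$ receives a generically surjective map
from $E$ and is not simple. Subtracting an eigenvalue from a non-scalar
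endomorphism, we get a non-zero endomorphism of smaller rank. Let $G'$ be the
saturation of its image. Both $G'$ and $G/G'$ receive generically surjective
maps from $E$, so induction gives the filtration. The last inequality is
$\chi(E_i,E_i)\le2$.
\end{proof}

Enlarging a finite scheme by length one raises its defect by $0$ or $1$.
Punctual and reduced schemes can be enlarged to schemes of the same kind. If
$L$ is big and nef but not spanned, each subscheme of its fixed curve has
defect equal to its length. This proves Theorem \ref{main2} in that case.

In Sections \ref{num}, \ref{smooth} and \ref{core} we therefore assume that
$L$ is spanned and big. Put
\[ s=g-d+r. \]
Call $D>0$ \emph{admissible} if $0\le g(D)\le g(L-D)$, and set
\[ f(D)=g(L-D)+\fl{g(D)/r}. \]
Then $L-D>0$ and $f(D)\le g$. The conditions $(*)$ say that $D$ is admissible
and $s\le f(D)$.

Suppose $L\sim A+B$, where $A,B>0$ have non-negative genera. The summand $D$
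of smaller genus is admissible. As $n-\fl{n/r}$ is non-decreasing in $n$,
\begin{equation}\label{swap}
f(D)\ge g(B)+\fl{g(A)/r}.
\end{equation}

\section{Numerical Conditions Forced by a Scheme of Defect $r$}\label{num}

We treat Theorems \ref{main2} and \ref{main3} together, putting $\epsilon=0$
for the first and $\epsilon=1$ for the second. Consider the property
\[
\dim|L-C|<s\quad\text{for all }C>0\text{ with }\dim|C|\ge\epsilon.
\tag{$\dagger_\epsilon$}
\]
Note that if $L\sim sP+R$, then
\begin{equation}\label{pencil}
2g(L-P)=(s-2)L.P+L.R+2.
\end{equation}

\begin{lemma}\label{dagger}
If $s\ge1$ and $(\dagger_\epsilon)$ fails, some $D$ with $g(D)\ge\epsilon$
satisfies $(*)$.
\end{lemma}

\begin{proof}
We have $\dim|L-C|\ge s$ for an irreducible curve $C$ with $g(C)\ge\epsilon$.
Let $M$ be the moving part of $L-C$. If $g(M)\ge s$, apply Lemma \ref{absorb}
to $C$ and $M$, and use (\ref{swap}).

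Otherwise $s\ge2$ and $L\sim sP+R$ with $R\ge C$. If $L.R>0$, then
$g(L-P)\ge s$ by (\ref{pencil}). If $L.R=0$, then $L.C=0$, so $C^2=-2$,
$\epsilon=0$ and $g(L-C)=g-1\ge\dim|L-C|\ge s$. In both cases (\ref{swap})
applies.
\end{proof}

Only finitely many smooth rational curves $\Gamma$ have $L-\Gamma$ effective,
and the morphism $\varphi_L$ has degree at most $2$. Fix a non-empty open set
$S^\circ$ that avoids these curves and on which the fibres of $\varphi_L$ have
length at most $2$.

\begin{prop}\label{nec}
Assume $\rho<0$, and let $Z$ have length $d$ and defect $\ge r$. If
$\epsilon=1$, assume also that $r\ge2$ and $Z\subset S^\circ$. Then some $D$
with $g(D)\ge\epsilon$ satisfies $(*)$.
\end{prop}

\begin{proof}
Passing to a subscheme, we may assume $\delta(Z)=r$. As $\rho<0$, we have
$s\ge1$, and by Lemma \ref{dagger} we may assume $(\dagger_\epsilon)$. Serre
duality gives a universal extension
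\[ 0\to\O_S^r\to E\to L\otimes\I_Z\to0,\qquad v(E)=(r+1,L,s). \]
Here $\Hom(E,\O_S)=0$. Also $E$ is generically spanned, since
$h^0(L\otimes\I_Z)=s+1$ and $H^1(\O_S)=0$. Let $E_1,\dots,E_n$ be the factors
given by Lemma \ref{filt}, and put $g_i=g(D_i)$. Since $\rho<0$, we have
$n\ge2$.

We claim that $\dim|D_i|\ge\epsilon$. For $\epsilon=1$ it is enough to show
that $c_1(Q_i)$ is nef. A curve $\Gamma$ with $c_1(Q_i).\Gamma<0$ is smooth and
rational, with $L-\Gamma$ effective. So it misses $Z$, and $E|_\Gamma$ is
spanned. But $\bigwedge^{a_i}E\to\det Q_i$ is surjective off a finite set, a
contradiction.

Clearly $s_i\le\dim|D_i|$. By $(\dagger_\epsilon)$ and (\ref{add}), we get
$s>\dim|L-D_j|\ge s-s_j$. Hence $g_j\ge a_js_j\ge1$ for all $j$.

If $n=2$, then $s_1+s_2>\max(g_1,g_2)$ by $(\dagger_\epsilon)$, so one of the
ranks is $1$. Say $a_2=1$ and $a_1=r$. Then $s\le g_2+\fl{g_1/r}$, and
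(\ref{swap}) applies.

Let $n\ge3$, with $g_1$ minimal. For distinct $i,j\ge2$, property
$(\dagger_\epsilon)$ with $C=D_1$ gives
\begin{equation}\label{three}
g_i+g_j+D_i.D_j-1\le\dim|D_i+D_j|\le s_1+s_i+s_j-1.
\end{equation}

\textbf{Case I:} $g_1\ge2$. The Hodge index theorem gives $D_i.D_j\ge2g_1-2$.
So (\ref{three}) forces $g_l=s_l=2$ and $a_l=1$ for all $l$, and
$D_i\sim D_j$. Any index may now play the role of $1$, so $L\sim nD_1$. From
$2n=s>g((n-1)D_1)=(n-1)^2+1$ we get $n=3$. Thus $r=2$ and $s=6=f(D_1)$.

\textbf{Case II:} $g_1=1$. Then $s_1=1$. By (\ref{three}) and the strict form
of (\ref{add}), the moving parts of $D_2,\dots,D_n$ are multiples of one $P$.
So $L-D_1-(s-1)P$ is effective, and $s\ge3$. As $\dim|L-P|<s$, the moving part
of $D_1$ is also a multiple of $P$. Hence $L\sim sP+R$ with $R>0$, which
contradicts $(\dagger_0)$. If $\epsilon=1$, then $g(L-P)<s$ and (\ref{pencil})
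give $L.P=2$ and $L.R=0$, whence $s=g-1$. So $Z$ has length $r+1\ge3$ and lies
in a fibre of $\varphi_L$, against the choice of $S^\circ$.
\end{proof}

\section{Smooth Curves and Reduced Schemes}\label{smooth}

Among the admissible divisors with $g(D)\ge\epsilon$, consider those
maximizing $f$. We call one of them \emph{optimal} if it has the least degree
with respect to a fixed ample divisor.

\begin{lemma}\label{opt}
If $D$ is optimal, then $|D|$ contains a smooth curve.
\end{lemma}

\begin{proof}
Suppose $\Gamma.D<0$ for an irreducible curve $\Gamma\ne D$. Then
$\Gamma.(L-D)>0$, so $g(D-\Gamma)\ge g(D)$ and $g(L-D+\Gamma)\ge g(L-D)$. As
$D-\Gamma$ is admissible, this contradicts optimality. Hence $D$ is a smooth
rational curve or is nef.

It remains to exclude $D\sim kP$ and $D\sim kP+\Gamma$, with $k\ge2$ and
$P.\Gamma=1$. In both cases $P$ is admissible, and $L.P\ge2$ gives
\[ f(D)\le g-kL.P+k-1+\fl{k/r}\le g-L.P+\fl{1/r}=f(P). \qedhere\]
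\end{proof}

Let $D$ be an admissible smooth curve. We write
\[ F=L-D,\qquad \gamma=g(D),\qquad b=\fl{\gamma/r},\qquad e=\gamma-rb. \]
If $\gamma\ge2$, the Hodge index theorem gives $D.F\ge2\gamma-2$, with
equality only for $F\sim D$. If $\gamma\le1$, then $D.F\ge2$.

By the Brill--Noether existence theorem \cite[Ch.~V]{ACGH}, the line bundles
$B$ on $D$ with
\begin{equation}\label{B}
\deg B=\gamma-1+r-b,\qquad h^0(B)\ge r
\end{equation}
form a non-empty family of dimension $\ge e$. Any $Z\in|F_D\otimes B|$ has
length
\begin{equation}\label{len}
D.F+\gamma-1+r-b=g+r-f(D).
\end{equation}
Since $H^2(F)=0$, it satisfies $\delta(Z)\ge h^1(L_D(-Z))=h^0(B)\ge r$.

\begin{prop}\label{red}
Suppose that $\rho\ge0$, or that some $D$ with $g(D)\ge\epsilon$ satisfies
$(*)$. Then some reduced scheme of length $d$ has defect $\ge r$. If
$\epsilon=1$ and $r\ge2$, there is one in every non-empty open set.
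\end{prop}

\begin{proof}
It suffices to find one of length $\le d$. If $\rho\ge0$, a general $C\in|L|$
carries a $g^r_d$. A general divisor $Z$ of its moving part is reduced, avoids
any given finite set, and has $\delta(Z)=h^0(\O_C(Z))-1\ge r$.

Otherwise take $D$ optimal and general in $|D|$. If $r\ge2$ or $\gamma\le1$,
then $F_D\otimes B$ has degree $\ge2\gamma$. So it is base point free, and a
general member will do. If $r=1$ and $\gamma\ge2$, it is either $\omega_D$ or
of degree $\ge2\gamma-1$. Its base locus is then at most one simple point, and
its general member is again reduced.
\end{proof}

Propositions \ref{nec} and \ref{red}, with Lemma \ref{opt}, prove Theorem
\ref{main3} and the equivalence of a), c), d) and e) in Theorem \ref{main2}.

\section{Failure at One Point in the Expected Range}\label{exp}

Let $d\ge2$, and let $\Pi\subset(\CC^2)^{[d]}$ be the variety of schemes
supported at the origin. By Brian\c con \cite{Br}, it is irreducible of
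dimension $d-1$, and the curvilinear schemes are dense in it. We write
$L^{[d]}$ for the tautological bundle with fibres $H^0(L\otimes\O_Z)$.
Symmetric polynomials are evaluated on bundles through their Chern roots.

\begin{lemma}\label{local}
There is a constant $\kappa_d\ne0$ such that
$\int_\Pi Q(\O^{[d]})=\kappa_d\,Q(1,\dots,1)$ for all symmetric forms $Q$ of
degree $d-1$ in $d$ variables.
\end{lemma}

\begin{proof}
We use Haiman's description of $\Pi$ \cite{Ha}. On the universal scheme
$\{(p,Z):p\in Z\}$, the functional $u\mapsto u(p)-\frac1d\operatorname{tr}u$ is
a section of $(\O^{[d]}/\O)^\vee$. It vanishes exactly when $Z$ is supported at
$p$. Together with the two coordinates of $p$, it cuts out $\Pi$
set-theoretically, in the expected codimension $d+1$.

Let $\CC^*$ act on $\CC^2$ with weights $1,-1$, and let $\theta$ be the
equivariant parameter. Pushing forward, we see that the equivariant class of
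$\Pi$ is a non-zero multiple of $\theta^2c_{d-1}(\O^{[d]}/\O)$.

The fixed points of $(\CC^2)^{[d]}$ correspond to Young diagrams. The weights
of $\O^{[d]}$ are the contents of the boxes, and the tangent weights are plus
and minus the hook lengths. A diagram that is not a hook has a second box of
content zero, so it does not contribute to the localization formula. Up to a
non-zero constant, the integral is therefore
\[ \sum_{j=0}^{d-1}\frac{(-1)^j\,Q(-j,1-j,\dots,d-1-j)}{j!\,(d-1-j)!}. \]
This finite difference is the coefficient of $z^{d-1}$ in
$Q(z,z+1,\dots,z+d-1)$, which is $Q(1,\dots,1)$.
\end{proof}

\begin{prop}\label{port}
Let $L$ be a line bundle on any smooth projective surface $S$. Let
$u:X\to S$ be a morphism from a smooth projective variety of dimension $j$,
such that $u^*T_S$ is topologically trivial and $(u^*L)^j\ne0$. Put
$t=h^0(L)-d+r$. If $1\le r\le d$, $t\ge1$ and $rt\le d-1+j$, then some
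punctual scheme of length $d$ has defect $\ge r$.
\end{prop}

\begin{proof}
Let $\Pi_X\to X$ be the bundle whose fibre over $p$ consists of the schemes of
length $d$ supported at $u(p)$. The structure group of the pair
$(\Pi_X,L^{[d]})$ consists of jets of changes of coordinates and of
trivializations of $L$. It is an extension of $GL_2\times\CC^*$ by a
contractible group. So topologically $\Pi_X=X\times\Pi$ and
$L^{[d]}=u^*L\boxtimes\O^{[d]}$. For a symmetric form $\Phi$ of degree $d-1+j$,
Lemma \ref{local} now gives
\[ \int_{\Pi_X}\Phi(L^{[d]})=\kappa_d\binom{d-1+j}{j}(u^*L)^j\,\Phi(1,\dots,1). \]

If $H^0(L)\otimes\O\to L^{[d]}$ had corank $<r$ everywhere on $\Pi_X$, its
Porteous class would vanish. This class is the Schur polynomial of the
rectangle with $r$ rows and $t$ columns, which is positive at $(1,\dots,1)$.
Taking for $\Phi$ its product with $c_1^{d-1+j-rt}$ gives a contradiction.
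\end{proof}

\section{Failure at One Point on $K3$ Surfaces}\label{core}

We now finish the proof of Theorem \ref{main2}. Let $d$ be the least length of
a scheme of defect $\ge r$; note that $d\ge2$. We must find a punctual scheme
of length $d$ and defect $r$.

If $\dim|L-C|\ge s$ for some $C>0$, any subscheme of $C$ of length $d$ will do.
So assume $(\dagger_0)$, and in particular $s\ge1$. If $\rho\ge0$, then
$r(s+1)=d-\rho\le d$, and Proposition \ref{port} applies to a smooth curve
$X\in|L|$.

Let then $\rho<0$. By Propositions \ref{nec} and \ref{red} and the minimality
of $d$, an optimal smooth curve $D$ (for $\epsilon=0$) exists and has $f(D)=s$.
We keep the notation $F,\gamma,b,e$, so that $d$ equals (\ref{len}). By
$(\dagger_0)$ we have $b=s-g(F)\ge1$, that is, $\gamma\ge r$.

Suppose $r=\gamma=2$ and $F\sim D$. Then $d=4$, and $\varphi_L$ factors through
the double cover $\varphi_D:S\to\PP^2$. The preimage of a scheme of length $2$
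supported at a general branch point is the scheme we want. \emph{We exclude
this case from now on.}

\begin{lemma}\label{integral}
If $r\ge2$, then all members of $|D|$ are integral, $D$ is ample, and
$H^1(F)=0$.
\end{lemma}

\begin{proof}
If some member is not integral, Lemma \ref{absorb} gives $D\sim D_1+D_2$ with
$D_i>0$ and $g(D_i)\ge0$. By $(\dagger_0)$ we have $g(F+D_i)<g(F)+b$, so
$F.D_i\le b$. Then $2\gamma-2\le D.F\le2b\le\gamma$, which leads to the
excluded case. A curve orthogonal to $D$ would be a proper component of a
member of $|D|$, so $D$ is ample.

Let $M$ be the moving part of $F$. If $M\sim kP$, then $k\ge g(F)\ge2$, and the
strict form of (\ref{add}) gives $\dim|L-P|\ge k+\gamma\ge s$, against
$(\dagger_0)$. So $g(M)=\dim|F|$. By Lemma \ref{absorb} and (\ref{swap}), the
maximum $g(F)+b$ of $f$ is at least $\dim|F|+b$. Thus $h^1(F)=0$.
\end{proof}

For $Z\subset C$ put $A=L\otimes\I_{Z/C}$, and consider the projective scheme
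\[ Y=\{(C,Z)\in|D|\times S^{[d]}:\ Z\subset C,\ h^1(A)\ge r\}. \]
Varying a smooth $C$, a bundle $B$ as in (\ref{B}), and $Z\in|F_C\otimes B|$,
we find an irreducible component $Y_0$ with
\[ \dim Y_0\ge\gamma+e+(d-\gamma)=d+e. \]
For $(C,Z)\in Y$, the map $H^1(L\otimes\I_Z)\to H^1(A)$ is onto. By the
minimality of $d$, it is an isomorphism of spaces of dimension $r$. Form the
universal extension
\[ 0\to H^1(A)\otimes\O_S\to G\to A\to0. \]
Since $\chi(A)=b-r$, we have $v(G)=(r,D,b)$. Also $H^1(G)=H^2(G)=0$, so
$h^0(G)=r+b$.

\begin{lemma}\label{simple}
The sheaf $G$ is torsion free and simple.
\end{lemma}

\begin{proof}
Let $r\ge2$, so that $C$ is integral. If the torsion of $G$ were non-zero, it
would have finite colength in $A$. Then $G^{\vee\vee}=\O_S^r$, against
$H^2(G)=0$. Now $G$ is simple by Lemmas \ref{filt} and \ref{integral}.

For $r=1$ we use an argument from \cite{CFHR}. There is a non-zero map
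$A\to\omega_C$. Its image is $L\otimes\I_{Z\cap C'/C'}$ for some divisor
$0<C'\le C$, and it lies in $\omega_{C'}$ with finite colength. Comparing Euler
characteristics gives
\begin{equation}\label{adj}
C'.(L-C')\le d,
\end{equation}
that is, $g(C')+g(L-C')\ge s$. By $(\dagger_0)$ we get $g(C')\ge1$. So $C'$ is
admissible with $f(C')\ge s$, and $C'=C$ by optimality. As $D.F=d$, it follows
that $A\simeq\omega_C$ and $G\simeq\O_S(D)$.
\end{proof}

\begin{lemma}\label{split}
Let $(C,Z)\in Y$, and let $Z$ be the disjoint union of non-empty schemes $Z_1$
and $Z_2$. Then $\delta(Z_1)+\delta(Z_2)\ne r$. If $\length Z_2<\gamma$, then
$\delta(Z_2)=0$.
\end{lemma}

\begin{proof}
By minimality $\delta(Z_i)<r$, which settles the case $r=1$. Let $r\ge2$. Since
$H^1(F)=0$, we have $\delta(Z_i)=\dim\Hom(L\otimes\I_{Z_i/C},\omega_C)$. As $C$
is integral, $\delta(Z_i)>0$ implies $\length Z_i\ge D.F$, with equality only
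if $\delta(Z_i)=1$. Since $D.F\ge\gamma$, the second assertion follows.

If the two defects had sum $r$, both would be positive, so
\[ 2D.F\le d=D.F+\gamma-1+r-b\le D.F+2\gamma-2\le2D.F. \]
Then $F\sim D$ and $\gamma=r=2$, which was excluded.
\end{proof}

\begin{prop}\label{collide}
There is a pair $(C,Z)\in Y_0$ with $Z$ punctual.
\end{prop}

\begin{proof}
Let $m$ be the largest length of a connected component of a scheme $Z$
occurring in $Y_0$, and suppose $q:=d-m\ge1$. By Brian\c con's theorem, the
schemes having a component of length $\ge m$ form an irreducible closed set of
codimension $m-1$ in the smooth variety $S^{[d]}$. Its preimage in $Y_0$ has
codimension $\le m-1$. Ordering the points of $Z$, we obtain an irreducible
projective variety $T$, finite over $Y_0$, with
\begin{equation}\label{dimT}
\dim T\ge q+1+e.
\end{equation}
It carries a morphism $\psi=(x,y_1,\dots,y_q):T\to S^{q+1}$ such that $Z_t$ has
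cycle $mx(t)+\sum y_j(t)$.

By the maximality of $m$, we have $y_j(t)\ne x(t)$ for \emph{all} $t\in T$. So
the universal scheme $\Z\subset\C\subset T\times S$ is a disjoint union
$\Z_1\sqcup\Z_2$, with $\Z_1$ supported on the graph of $x$.

Let $\pi:T\times S\to T$ be the projection, $\A=L\otimes\I_{\Z/\C}$ and
$W=R^1\pi_*\A$. Then $W$ is a vector bundle of rank $r$, equal to the cokernel
of $H^0(L)\otimes\O_T\to\pi_*(L|_{\Z})$. Relative duality gives a family of
universal extensions
\[ 0\to\pi^*W\to\G\to\A\to0. \]
By Lemma \ref{simple}, this defines a morphism $\mu:T\to\mathcal M$ to the
moduli space of simple sheaves with Mukai vector $(r,D,b)$. By Mukai \cite{Mu},
$\mathcal M$ is a smooth algebraic space of dimension $2e$ with a symplectic
form $\sigma$. We will not need it to be separated. Let $h$ be the pull-back to
$T$ of the hyperplane class of $|D|$.

Let $T'$ be an irreducible closed subvariety of a fibre of $\mu$. Over $T'$ we
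have $\G=N\boxtimes G$ for a line bundle $N$; put $\eta=c_1(N)$. Then
$U=W\otimes N^{-1}$ is a subbundle of $H^0(G)\otimes\O_{T'}$. The determinant of
$U_t\otimes\O_S\to G$ is an equation of $C_t$, so $c_1(U)=-h$. Hence
\[ \ch(L|_{\Z})=\exp(L)-\exp(F-h)-\exp(\eta)\,(\ch G-\ch U). \]
Take K\"unneth components of the part of codimension two, on a
desingularization of $T'$. If $T'$ is a curve, we get
\begin{equation}\label{curve}
m\,x_*[T']+\sum y_{j*}[T']=(\deg h)F-(\deg\eta)D.
\end{equation}
If $T'$ is a surface, we get
\begin{equation}\label{surf}
m\deg x+\sum\deg y_j=-\eta.h-c_2(U).
\end{equation}

\smallskip
\textbf{Claim 1.} \emph{On every such $T'$, we have $H^0(N)\ne0$ and $h$ is
ample. Moreover $\pi_*(L|_{\Z_1})\to W$ is surjective on $T$.}

Consider the composition $H^0(L)\otimes\O_T\to\pi_*(L|_{\Z_1})\to W$. If it
vanished at $t$, the image of $H^0(L)$ in $H^0(L|_{Z_1})\oplus H^0(L|_{Z_2})$
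would be the direct sum of its two projections. This contradicts Lemma
\ref{split}. So $W$, and hence $N$, has a non-zero section on $T'$.

Suppose that $h$ has degree zero on a curve in $T'$. Along it $U$ and $C$ are
constant, so $\A=N\boxtimes A$. The inclusion $\A\subset L|_{\C}$ makes $N$ a
subbundle of the trivial bundle with fibre $\Hom(A,L_C)$. Having a non-zero
section on the curve, $N$ is a constant subbundle. So $Z$ is constant too,
although $T\to Y_0$ is finite. Therefore $T'\to|D|$ is finite and $h$ is ample.

It follows that $U$ defines a finite map from $T'$ to a Grassmannian of
dimension $rb$. Thus $\dim T\le2e+rb=e+\gamma$, and $q<\gamma$ by (\ref{dimT}).
By Lemma \ref{split} the fibres of $\Z_2$ have defect zero, which is the
asserted surjectivity.

\smallskip
\textbf{Claim 2.} \emph{The fibres of $\mu$ have dimension at most one.}

Suppose that $T'$ is a surface. We have $\eta.h\ge0$ by Claim 1, and
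$c_2(U)\ge0$ because $U^\vee$ is spanned. So (\ref{surf}) gives $\eta.h=0$ and
$\deg x=0$. The first equality makes $N$ trivial. The second gives a curve in
$T'$ on which $x$ is constant. On this curve $\pi_*(L|_{\Z_1})$ is a quotient of
the trivial bundle with fibre $L\otimes\O_S/\mathfrak m_x^m$. So $W\simeq U$ is
spanned there, by Claim 1. But $U$ has negative degree, a contradiction.

\smallskip
\textbf{Claim 3.} \emph{We have $q=1$, $r\ge2$ and $\dim\psi(T)=2$. Every point
of $T$ lies on a curve contracted by both $\mu$ and $\psi$.}

Since $\Pic(S\times S)=\Pic S\oplus\Pic S$, a non-zero effective divisor on
$S\times S$ has non-trivial class on the diagonal, and so meets it. Hence the
image of each $(x,y_j)$ has dimension $\le2$. If $x$ is dominant, this gives
$\dim\psi(T)=2$. Otherwise, note that on a fibre of $x$ each $y_j$ misses a
point of $S$, so its image has dimension $\le1$. In either case
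\begin{equation}\label{image}
\dim\psi(T)\le q+1.
\end{equation}

Let $\omega$ be a symplectic form on $S$. On a desingularization of $T$, the
form $\mu^*\sigma$ is a constant multiple of the holomorphic $2$-form with class
$\pi_*(\ch_2(\G)\cdot\omega)$; see \cite[Ch.~10]{HL}. Here
$\ch_2(\G)=\ch_2(W)+\ch_2(L|_{\C})-[\Z]$. The first two terms contribute
nothing, since $\omega$ is orthogonal to $\Pic S$. So $\mu^*\sigma$ is a
constant multiple of $m\,x^*\omega+\sum y_j^*\omega$.

At a general point of $T$, the radical $K$ of $\mu^*\sigma$ therefore contains
$\ker d\psi$. It also contains $\ker d\mu$, whose dimension $c$ is at most $1$
by Claim 2. The quotient $K/\ker d\mu$ embeds in the $\sigma$-orthogonal of the
image of $d\mu$. Hence
\[ \dim T-\dim\psi(T)\le\dim K\le c+2e-(\dim T-c). \]
With (\ref{dimT}) and (\ref{image}), this yields $q+1\le2c$. So $q=c=1$, and
all these inequalities are equalities. In particular $\dim\psi(T)=2$ and
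$\ker d\mu\subset K=\ker d\psi$.

The general fibre of $(\mu,\psi)$ is thus a curve. By semicontinuity of the
fibre dimension, a contracted curve passes through every point. Finally,
$e+1=\dim T-c\le2e$ gives $e\ge1$, so $r\ge2$.

\smallskip
Write $y=y_1$. It is an isolated reduced point of every $Z_t$.

\smallskip
\textbf{Claim 4.} \emph{The curve $C_t$ is smooth at $y(t)$ for every $t\in T$.}

Let $\Gamma$ be the normalization of a curve through $t$ as in Claim 3. By
(\ref{curve}) we have $(\deg h)F=(\deg\eta)D$, the degrees being taken on
$\Gamma$. As $L.F\ge L.D$, this gives $\deg\eta\ge\deg h>0$.

The restriction of $\A$ to $\Gamma\times\{y\}$ is the cokernel of the map
\[ \O_\Gamma(-h)\to(\mathfrak m_y/\mathfrak m_y^2)\otimes\O_\Gamma \]
given by the differential of the equation of $\C$. If this map vanished at some
point, the cokernel would have a quotient line bundle of degree $<\deg h$. But
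the cokernel is a quotient of $\G|_{\Gamma\times\{y\}}$, which is a direct sum
of copies of $N$. This proves the claim.

\smallskip
By Claim 4, the differential of the equation of $C_t$ at $y(t)$ is a nowhere
vanishing section of $y^*(\Omega_S(D))\otimes\O_T(h)$. Hence
\begin{equation}\label{final}
y^*c_2(S)+(y^*D+h)^2=0\quad\text{on }T.
\end{equation}
The map $y$ is not constant, for otherwise $x$ would miss a point and
$\dim\psi(T)\le1$. Each fibre of $y$ contains a curve on which $h$ is positive.
So the image of $T$ in $S\times|D|$ has dimension $\ge2$. Choose a surface in
$T$ that is generically finite over its image there. Since $D$ is ample and
$c_2(S)=24$, the left-hand side of (\ref{final}) is positive on it. This
contradiction shows that $m=d$.
\end{proof}

Theorem \ref{main2} is now proved, and with it Theorem \ref{main1} for $K3$
surfaces.

\section{Failure at One Point on the Remaining Surfaces}\label{other}

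Let $S$ be Enriques, bielliptic or abelian, and let $d$ be the least length of
a scheme of positive defect. We must find a punctual scheme of length $d$ and
positive defect, and we may assume $d\ge2$.

Suppose that $S$ contains an irreducible curve $C$ of arithmetic genus one,
smooth or nodal, with $n:=L.C\le d$. As $\Pic^0C$ is divisible, we have
$L_C\simeq\O_C(np)$ for a smooth point $p$. Since $h^0(L_C)=n$, the scheme $np$
has positive defect. \emph{We may therefore assume that there is no such
curve.}

\subsection*{Enriques surfaces}
If a smooth rational curve has degree $\le d-2$, any of its subschemes of
length $d$ will do. So assume that all such curves have degree $\ge d-1$.

By \cite[Thm.~1.2]{Kn}, $L$ fails to be $k$-very ample exactly when some $D>0$
has $D^2=-2$ and $L.D\le k-1$, or $D^2=0$ and $L.D\le k+1$. Hence the least
degree of a divisor $D>0$ with $D^2=0$ is $d$. A divisor attaining it is nef,
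since otherwise a reflection would lower its degree. So we may take it to be a
half-fibre of an elliptic pencil, which is of type $I_n$ with $n\ge0$
\cite{CD}.

By our assumptions $n\ge2$ and $n(d-1)\le d$, so $n=d=2$. Then $L_D$ defines a
finite double cover $D\to\PP^1$. Its fibre through a node is punctual, of
length $2$ and defect $1$.

\subsection*{Bielliptic and abelian surfaces}
Here effective divisors are nef, $L$ is ample, and $d\le h^0(L)=L^2/2$. If
$L^2\le4d$, apply Proposition \ref{port} to an \'etale cover $X\to S$ by an
abelian surface. So assume $L^2>4d$. By \cite[Thm.~2.1]{BS}, there is then a
divisor $D>0$ with $D.(L-D)\le d$ such that $L-2D$ is numerically
$\mathbf Q$-effective. Any $D>0$ with $D.(L-D)\le d$ has $D^2>0$, for otherwise
its components would be elliptic curves of degree $\le d$.

If $S$ is bielliptic, its lattice of numerical classes has a basis of nef
isotropic classes $E_1,E_2$ with $E_1.E_2=1$, where $E_1$ is an elliptic curve
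\cite{Se}. Write $D\equiv a_1E_1+a_2E_2$ and $L-D\equiv b_1E_1+b_2E_2$. Then
$b_i\ge a_i\ge1$, so $L.E_1=a_2+b_2\le a_2b_1+a_1b_2\le d$. This was excluded.

Let $S$ be abelian. Choose $D>0$ with $D.(L-D)\le d$ and $L.D$ minimal. Then
$2L.D\le L^2$, so $F=L-D$ is ample and $D.F\ge D^2$. The general member of $|D|$
is a smooth curve, unless $D\equiv E_1+nE_2$ for elliptic curves with
$E_1.E_2=1$ \cite[\S10.1]{BL}. In the latter case $L.E_2=1+F.E_2\le D.F\le d$,
which was excluded.

The effective divisors $C\equiv D$ form a projective variety $\mathcal H$ of
dimension $\gamma=\frac12D^2+1\le D.F$. On a smooth $C$, the members of
$|(L-C)_C|$ have positive defect. Hence $D.F=d$. Define
$Y\subset\mathcal H\times S^{[d]}$ as in Section \ref{core}, with $r=1$. It has a
component $Y_0$ of dimension $\ge\gamma+(d-\gamma)=d$. The argument leading to
(\ref{adj}), together with the choice of $D$, shows that $A\simeq\omega_C$ for
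all $(C,Z)\in Y$.

Suppose that no scheme in $Y_0$ is punctual. Construct $T,x,y_j$ and $W$ as in
Proposition \ref{collide}. Then $\dim T\ge q+1\ge2$, and we replace $T$ by an
irreducible surface in it. We have $\A\simeq\O_{\C}(\C)\otimes\pi^*W$, so
\[ [\Z]=[\C]\cdot(L-[\C]-w),\qquad w=c_1(W). \]
Restrict this to the graph of $x$. The left-hand side gives $m\,x^*c_2(S)=0$.
The class $[\C]$ gives $\nu=\tau^*\Theta$, where $\tau:T\to\mathcal H$ sends $t$
to the translate $C_t-x(t)$, and $\Theta=\{C:0\in C\}$. The divisor $\Theta$ is
ample by Nakai's criterion, since its general translate meets any given
subvariety of positive dimension properly and non-trivially. We obtain
\[ \nu^2+\nu.(w-x^*L)=0. \]

By the minimality of $d$, the fibres of $\Z_2$ have defect zero. So $W$ is a
quotient of $\pi_*(L|_{\Z_1})$, and hence of the pull-back by $x$ of a jet bundle
of $L$. As $\Omega_S$ is trivial, $w-x^*L$ is nef. It follows that $\nu^2=0$, so
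$\tau$ maps some curve $\Gamma\subset T$ to a point $C_0$.

The translates $Z_t-x(t)$ form a Cartier divisor on $\Gamma\times C_0$. Its
degree on $\Gamma\times\{p\}$ does not depend on $p$, because $C_0$ is
connected. The maps $y_j-x$ miss $0$, so they dominate no component of $C_0$
through $0$, and this degree is zero. Hence they dominate no component at all,
and they are constant on $\Gamma$.

Consequently the translates of $L$ by the points $x(t)$, $t\in\Gamma$, all have
the same pull-back to the normalization of $(C_0)_{\rm red}$. Since $L$ and
$C_0$ are ample, $x$ is constant on $\Gamma$, and so is $C_t=C$. Now
$W^{-1}|_\Gamma$ is the pull-back of $\O(1)$ under the non-constant map
$\Gamma\to|(L-C)_C|$, $t\mapsto Z_t$. This contradicts the nefness of $w-x^*L$,
and completes the proof of Theorem \ref{main1}.

\end{document}
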